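\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\im}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\range}{range}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\newtheorem{algorithm}{Algorithm}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{Synchronizing neutrally stable linear systems over switching
directed networks: an exact condition}
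\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The finite sets of directed graphs over which all neutrally stable,
detectable linear systems can be synchronized by static output coupling,
under all jointly connected switching with outages, are characterized.
They are the sets whose Laplacians can be brought simultaneously to a
block triangular form in which each diagonal block has positive
semidefinite symmetric part. When this condition fails, every periodic
schedule of the graphs makes some lossless system diverge, and no linear
time-invariant compensator of any order synchronizes a fixed bank of
harmonic oscillators under all switching signals. An algorithm to test the
condition is given, and the condition is put in graph terms for link
failures and receiver failures. The dual state feedback problem is settled
as well.
\end{abstract}

\section{Introduction}

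Groups of dynamical systems that fall into step by comparing themselves
with their neighbors are common both in nature and in engineering.
Pacemaker cells, generators on a grid, clocks in a sensor network, and
vehicles in formation are familiar instances; see the surveys
\cite{strogatz,olfati}. In many such groups the links are neither
permanent nor two-way, so that the network has to be modeled by a directed
graph that switches in time.

Whether synchronization takes place depends on the individual system and
on the network. The answer is well understood when one of the two is
simple. Integrators reach consensus over any switching directed network
that is jointly connected \cite{jadbabaie,moreau,ren}, although a common
quadratic Lyapunov function need not exist \cite{olshevsky}. If instead
the graph is fixed, then every neutrally stable and detectable linear
system has an output feedback gain that synchronizes it over all connected
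directed graphs \cite{tuna08,tuna09}.

These two results cannot be merged. Scardovi and Sepulchre \cite{scardovi}
gave an example of harmonic oscillators that fail to synchronize under
static coupling over a switching directed graph, and Tuna \cite{tunatv}
found unbounded solutions when the output matrix also varies in time.
Unless the controllers may exchange their internal states \cite{scardovi},
the positive results therefore restrict the network. Passive systems
synchronize if the graph is balanced and connected at every instant
\cite{scardovi}. Su and Huang \cite{su} handled neutrally stable systems
over jointly connected undirected graphs. Later work has weakened the
regularity of the switching and has admitted mildly unstable systems,
still over undirected graphs, possibly with a leader \cite{wang,ma,chen}.
For directed graphs there are sufficient conditions that ask for acyclicity
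\cite{he}, for slow switching, or for inequalities tying the system to the
network \cite{wen,qin}. It was suggested in \cite{scardovi}, on the
evidence of examples, that the balance and symmetry assumptions made there
are close to necessary. To our knowledge the exact condition on the graphs
has not been found.

This paper provides it. We call a set of Laplacians {\em block accretive}
if one change of basis makes all of them block triangular with diagonal
blocks $N$ satisfying $N+N^{T}\geq0$. We prove three things.
\begin{itemize}
\item Over a block accretive set, jointly connected switching synchronizes
every detectable passive system, and every neutrally stable detectable
system under a gain that does not depend on the network.
\item If the set is not block accretive, then for {\em every} periodic
schedule of its graphs some observable lossless system diverges
exponentially. So whether a periodic network synchronizes all observable
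passive systems depends only on which graphs occur, and not on their order
or durations.
\item If the set is not block accretive and outages may occur, then a bank
of $p-1$ harmonic oscillators, $p$ being the number of nodes, cannot be
synchronized under all signals by {\em any} linear time-invariant
compensator of the relative outputs, even one designed for that set of
graphs.
\end{itemize}
The first statement contains the undirected and balanced cases, and the
case of subgraphs of an acyclic graph. The two converses are the main
contribution. They show that quadratic Lyapunov functions, applied block
by block, lose nothing in this problem.

Some of our tools have precedents. The duality for common quadratic
Lyapunov functions is classical \cite{kamenetskii}. Vol\v{c}i\v{c}
\cite{volcic} characterized stable noncommutative matrix pencils by a block
triangular form of the same kind, obtained by the same recursion on
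kernels; Section~\ref{sec:pre} is a real counterpart of that argument.
Converse passivity theorems \cite{khong} are related in spirit, but there
the destabilizing system may be any passive map, whereas here it has to
consist of identical, decoupled, time-invariant copies. From
\cite{tuna08,tuna09} we take the gain, the separation of the damped modes,
and the use of a frame that rotates with the free motion.

Sections~\ref{sec:notation} and \ref{sec:problem} fix the terms and pose
the problem. Section~\ref{sec:pre} describes what the failure of the
condition means algebraically. Sufficiency for passive systems is proved
in Section~\ref{sec:passive} and the two converses in
Sections~\ref{sec:periodic} and \ref{sec:dynamic}. They are assembled into
the main theorem in Section~\ref{sec:main}. Section~\ref{sec:graphs}
applies it to failing links and receivers, and Section~\ref{sec:dual}
treats state feedback.

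\section{Notation and definitions}\label{sec:notation}

We write $|\cdot|$ for the Euclidean norm and the induced matrix norm,
$\rho(\cdot)$ for the spectral radius, $X^{*}$ for the conjugate transpose,
$\otimes$ for the Kronecker product, and $\im$ for the imaginary unit. The
standard basis vectors are $e_{i}$, and $\one$ is their sum. Inequalities
between Hermitian matrices are in the sense of quadratic forms.

A square matrix $A$ is {\em neutrally stable} if $e^{At}$ is bounded for
$t\geq0$. A pair $(C,A)$ is {\em detectable} if $Cv\neq0$ for every
eigenvector $v$ of $A$ whose eigenvalue has nonnegative real part. A real
triple $(A,B,C)$ is {\em passive} if some $P>0$ satisfies $A^{T}P+PA\leq0$
and $PB=C^{T}$. It is {\em lossless} if $A^{T}=-A$ and $B=C^{T}$.

A {\em Laplacian} is a matrix $L=[\ell_{ij}]\in\R^{p\times p}$ with
$L\one=0$ and $\ell_{ij}\leq0$ for $i\neq j$. Its graph has the arc $(i,j)$,
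of weight $-\ell_{ij}$, whenever $\ell_{ij}<0$; we then say that $i$
{\em hears} $j$. The Laplacian is {\em connected} if some node can be
reached along arcs from all the others. With $E:=[I_{p-1}\ \ {-\one}]$, the
{\em reduced Laplacian} $L^{\circ}$ is the unique matrix with
$EL=L^{\circ}E$. The following is standard; see \cite{ren}.

\begin{fact}\label{fact:lap}
Each nonzero eigenvalue of $L^{\circ}$ has positive real part, and
$L^{\circ}$ is nonsingular if and only if $L$ is connected.
\end{fact}

A real square matrix $N$ is {\em accretive} if $N+N^{T}\geq0$. A set
$\cM\subset\R^{d\times d}$ is {\em block accretive} if there is a real
nonsingular $T$ such that the matrices $T^{-1}MT$, $M\in\cM$, are block
upper triangular with respect to one partition and all their diagonal
blocks are accretive. The property passes to subsets, and it is kept when
nonnegative linear combinations of the members are added. A subspace is
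{\em invariant} for $\cM$ if it is invariant under every member.

\section{Problem statement}\label{sec:problem}

\subsection{Systems under study}

Our array consists of $p\geq2$ copies of one linear system,
\begin{equation}\label{eq:array}
\dot x_{i}=Ax_{i}+Bz_{i}\,,\qquad y_{i}=Cx_{i}\,,\qquad
z_{i}=-\sum_{j\neq i}\ell_{ij}(t)(y_{j}-y_{i})\,,
\end{equation}
where $x_{i}\in\R^{n}$, $y_{i},z_{i}\in\R^{m}$, and $L(t)=[\ell_{ij}(t)]$ is a
Laplacian. The array {\em synchronizes} if $x_{i}(t)-x_{j}(t)\to0$ for all
$i,j$ and all initial conditions. Its {\em outputs synchronize} if the same
holds for $y_{i}(t)-y_{j}(t)$. The stacked differences $x_{i}-x_{p}$ obey
\begin{equation}\label{eq:error}
\dot w=(I\otimes A-L^{\circ}(t)\otimes BC)\,w\,,
\end{equation}
and synchronization is {\em exponential} if \eqref{eq:error} is uniformly
exponentially stable.

In the design problem one is given $\dot x_{i}=Ax_{i}+u_{i}$, $y_{i}=Cx_{i}$,
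and chooses a {\em compensator}, the same at every node,
\begin{equation}\label{eq:comp}
\dot\zeta_{i}=A_{c}\zeta_{i}+B_{c}z_{i}\,,\qquad u_{i}=C_{c}\zeta_{i}+Kz_{i}\,.
\end{equation}
The static law $u_{i}=Kz_{i}$ is the case of order zero. The closed loop is
again of the form \eqref{eq:array}.

\subsection{Assumptions made}

The graphs are drawn from a set $\cL$, about which we assume throughout:

\medskip
\noindent{\bf (A1)} $\cL$ is a finite set of $p\times p$ Laplacians.\\
{\bf (A2)} The sum of the members of $\cL$ is connected.
\medskip

\noindent
A {\em signal} is a right-continuous, piecewise constant map
$L:[0,\infty)\to\cL\cup\{0\}$, the value $0$ representing an outage. It is
{\em admissible} if there are $\tau,\bar\tau>0$ such that its intervals of
constancy have length at least $\tau$, and $\int_{t}^{t+\bar\tau}L(s)\,ds$ is
connected for every $t$. This is the usual joint connectivity with a dwell
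time. A {\em schedule} is a periodic signal, with finitely many switches
per period, that takes every value in $\cL$. It may or may not contain
outages. By (A2), every schedule is admissible.

\subsection{Objectives}

We ask two questions. {\em For which $\cL$ does every detectable passive
system synchronize under every admissible signal? For which $\cL$ does
every neutrally stable detectable system have a compensator that
synchronizes it under every admissible signal?} We also want a finite test
for such sets and, when the test succeeds, a compensator.

\section{A preliminary result}\label{sec:pre}

Call a finite set $\cM\subset\R^{d\times d}$ {\em obstructed} if there are
$M_{1},\ldots,M_{q}\in\cM$, not necessarily distinct, and
$v_{1},\ldots,v_{q}\in\R^{d}$ such that
\begin{equation}\label{eq:obs}
\Delta+\Delta^{T}>0\qquad\text{for}\qquad
\Delta:=-\sum_{s=1}^{q}M_{s}v_{s}v_{s}^{T}\,.
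\end{equation}
The notion does not depend on the basis: replacing $M_{s}$ by
$T^{-1}M_{s}T$ and $v_{s}$ by $T^{-1}v_{s}$ replaces $\Delta$ by
$T^{-1}\Delta T^{-T}$.

\begin{lemma}\label{lem:alt}
Let $\cM\subset\R^{d\times d}$ be finite.
\begin{enumerate}
\item[(i)] $\cM$ is not obstructed if and only if there is a nonzero
$Q\geq0$ with
\begin{equation}\label{eq:lmi}
M^{T}Q+QM\geq0\qquad\text{for all }M\in\cM\,.
\end{equation}
For any such $Q$, the subspace $\ker Q$ is invariant, and the maps induced
on $\R^{d}/\ker Q$ are accretive in a common basis.
\item[(ii)] $\cM$ is block accretive if and only if none of its
restrictions to a nonzero invariant subspace is obstructed.
\item[(iii)] A set of block triangular matrices with a common partition is
block accretive if and only if each of its sets of diagonal blocks is.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The matrices $\Delta+\Delta^{T}$ form a convex cone. It misses the open
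cone of positive definite matrices if and only if a hyperplane separates
the two, that is, if and only if some nonzero $Q\geq0$ has
$\tr(Q\Delta)\leq0$ for all $\Delta$. This says that $v^{T}QMv\geq0$ for all
$v$ and $M$, which is \eqref{eq:lmi}. If $Qv=0$, then
$v^{T}(M^{T}Q+QM)v=0$, so $(M^{T}Q+QM)v=0$, so $QMv=0$. In a basis where
$Q=\diag(0,I)$, each $M$ is therefore block upper triangular, and
\eqref{eq:lmi} says that its lower diagonal block is accretive.

(ii) If no restriction is obstructed, apply (i) and then induction to the
restriction to $\ker Q$. Conversely, let $\cM$ be in the block form of the
definition and let $\cU\neq\{0\}$ be invariant. Let $\pi v$ denote the last
block of coordinates of $v$ that does not vanish identically on $\cU$. For
$v\in\cU$ we have $\pi Mv=N\pi v$, where $N$ is the corresponding diagonal
block of $M$. The quadratic form $|\pi v|^{2}$ on $\cU$ is thus nonzero and
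satisfies \eqref{eq:lmi}, and (i) applies.

(iii) It suffices to treat two blocks. The ``if'' part is immediate. By
(ii), the property passes to restrictions, and hence to one of the two
blocks. It is preserved by transposition (reverse the order of the
blocks), and the transpose of the other block is a restriction of the
transposed set.
\end{proof}

In a basis that starts with $\one$, each Laplacian $L$ is block triangular
with diagonal blocks $0$ and, up to a common similarity, $L^{\circ}$. So
$\cL$ is block accretive if and only if $\cL^{\circ}:=\{L^{\circ}:L\in\cL\}$
is. Lemma~\ref{lem:alt} also justifies the following test, which solves at
most $p-1$ semidefinite feasibility problems.

\begin{algorithm}\label{alg:test}
Start with $\cM:=\cL^{\circ}$.

\smallskip\noindent
{\em Step 1:} Look for $Q\geq0$ with $\tr Q=1$ that satisfies
\eqref{eq:lmi}. If there is none, stop: $\cL$ is not block accretive.

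\smallskip\noindent
{\em Step 2:} If $Q>0$, stop: $\cL$ is block accretive. Otherwise replace
$\cM$ by its restriction to $\ker Q$ and return to Step~1.
\end{algorithm}

\section{Synchronization of passive systems}\label{sec:passive}

We first look at one diagonal block between two switches.

\begin{lemma}\label{lem:frozen}
Let $A+A^{T}\leq0$ and let $(C,A)$ be detectable. Let $N\in\R^{d\times d}$ be
accretive with no nonzero imaginary eigenvalue, and put
$F:=I\otimes A-N\otimes C^{T}C$. Then $|e^{Fh}|\leq1$ for $h\geq0$. If
$|e^{Fh}w|=|w|$ for some $h>0$, then $(N\otimes I)w=0$ and
$e^{Fh}w=(I\otimes e^{Ah})w$.
\end{lemma}

\begin{proof}
The first claim follows from $F+F^{T}\leq0$. Next, $A-\lambda C^{T}C$ is
Hurwitz when $\re\lambda>0$. Indeed, if $(A-\lambda C^{T}C)v=\mu v$ with
$v\neq0$ and $\re\mu\geq0$, then multiplying by $v^{*}$ and taking real
parts gives $Cv=0$, which detectability forbids.

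Since $N$ is accretive, $\ker N=\ker N^{T}$, and $\R^{d}$ is the orthogonal
sum of $\ker N$ and $\range N$. Split $w=w_{0}+w_{1}$ accordingly. Both
$\ker N\otimes\R^{n}$ and $\range N\otimes\R^{n}$ are invariant under $F$.
The eigenvalues of $N$ on its range have positive real parts, so $F$ is
Hurwitz on the second subspace. If $|e^{Fh}w|=|w|$, then $|e^{Ft}w|^{2}$ is
constant on $[0,h]$, and by analyticity for all $t$. Letting $t\to\infty$
gives $|w|\leq|w_{0}|$. Thus $w_{1}=0$, and both conclusions follow.
\end{proof}

\begin{theorem}\label{thm:suff}
Let $\cL$ be block accretive, $(A,B,C)$ passive, and $(C,A)$ detectable.
Then the array \eqref{eq:array} synchronizes exponentially under every
admissible signal.
\end{theorem}

\begin{proof}
After the change of state $x\mapsto P^{1/2}x$ we have $A+A^{T}\leq0$ and
$B=C^{T}$. Bring $\cL^{\circ}$ to its block triangular form. Then
\eqref{eq:error} is a cascade with bounded coefficients, so it is enough to
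prove uniform exponential stability for each diagonal block $N(t)$ in place
of $L^{\circ}(t)$. By Fact~\ref{fact:lap}, Lemma~\ref{lem:frozen} applies to
every value of $N(t)$.

Cut the time axis into intervals on which the signal is constant and whose
lengths lie in $[\tau,2\tau]$. Let $k:=\lceil\bar\tau/\tau\rceil$. Take $k$
consecutive intervals, with lengths $h_{j}$ and blocks $N_{j}$. The sum of
their Laplacians is connected, so $N_{1}+\cdots+N_{k}$ is a diagonal block of
a nonsingular block triangular matrix and is nonsingular. The transition
matrix over these intervals is
\[
\Phi=e^{F_{k}h_{k}}\cdots e^{F_{1}h_{1}}\,,\qquad
F_{j}:=I\otimes A-N_{j}\otimes C^{T}C\,.
\]
Suppose $|\Phi w|=|w|$. Then no factor shortens the vector it acts on, and
Lemma~\ref{lem:frozen} gives successively
$(N_{j}\otimes e^{A(h_{1}+\cdots+h_{j-1})})w=0$ for $j=1,\ldots,k$. Hence
$(N_{j}\otimes I)w=0$ for all $j$, and summing yields $w=0$. So $|\Phi|<1$,
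and this holds for any lengths $h_{j}\in[\tau,2\tau]$. There are finitely
many words $(N_{1},\ldots,N_{k})$ and the lengths range over a compact set.
Therefore $|\Phi|$ is bounded by one constant smaller than $1$.
\end{proof}

\section{Resonance under a periodic schedule}\label{sec:periodic}

Here the schedule is given, and we build a system that resonates with it.
The system will have one group of modes near each of finitely many
harmonics of the schedule. The difficulty is that the network has to feed
energy into all of the groups at once, including the outermost ones. The
next lemma shows that it can. We write
$\widehat M_{j}:=\frac{1}{2\pi}\int_{0}^{2\pi}M(t)e^{-\im jt}dt$.

\begin{lemma}\label{lem:toeplitz}
Let $M:\R\to\R^{d\times d}$ be $2\pi$-periodic, right-continuous, and
piecewise constant. Suppose that its set of values is obstructed and that
no value has an eigenvalue with negative real part. Then there are integers
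$N,m$ and matrices $Y_{a}\in\C^{d\times m}$, $|a|\leq N$, such that
\begin{equation}\label{eq:feed}
Z_{a}Y_{a}^{*}+Y_{a}Z_{a}^{*}>0\quad\text{for all }|a|\leq N,
\qquad\text{where}\quad Z_{a}:=-\sum_{|b|\leq N}\widehat M_{a-b}Y_{b}\,.
\end{equation}
\end{lemma}

\begin{proof}
Suppose not. For each $N$ let $T:=[\widehat M_{a-b}]_{|a|,|b|\leq N}$. This
matrix is a compression of the operator of multiplication by $M(\cdot)$, so
$|T|\leq\mu:=\max_{t}|M(t)|$. As $m$ and the $Y_{a}$ vary, the tuples
$(Z_{a}Y_{a}^{*}+Y_{a}Z_{a}^{*})_{a}$ form a convex cone, sums being obtained
by placing matrices side by side. Separate this cone from the tuples of
positive definite matrices. Taking $m=1$ in the separating inequality, we
obtain Hermitian matrices $Q_{a}\geq0$, depending on $N$, such that
$\bQ:=\diag(Q_{-N},\ldots,Q_{N})$ satisfies
\begin{equation}\label{eq:bigQ}
|\bQ|=1\,,\qquad \Sigma:=\bQ T+T^{*}\bQ\geq0\,.
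\end{equation}
We derive a contradiction by letting $N\to\infty$.

{\em Step 1: the central blocks are exponentially small.}
Take $M_{s},v_{s},\Delta$ as in \eqref{eq:obs}. Choose disjoint intervals in
$[0,2\pi)$ such that $M(t)=M_{s}$ on the $s$th one. The step function $f$
that equals a suitable multiple of $v_{s}$ on the $s$th interval and is zero
elsewhere has $-\frac{1}{2\pi}\int_{0}^{2\pi}Mff^{*}dt=\Delta$. Replace $f$
by a Fourier partial sum, of degree $r\geq1$ so large that the Hermitian
part of this expression stays positive definite. Let $f_{j}$ and $g_{j}$ be
the Fourier coefficients of $f$ and of $-Mf$. By Parseval's identity there
is $c>0$ with
\[
\sum_{|j|\leq r}R_{j}\geq cI\,,\qquad R_{j}:=g_{j}f_{j}^{*}+f_{j}g_{j}^{*}\,.
\]
For $|k|\leq N-r$, evaluate the form $\Sigma$ at the vector whose $a$th block
is $f_{a-k}$. This gives $\sum_{j}\tr(Q_{k+j}R_{j})\leq0$. Let
$0\leq l\leq N-2r$ and add these inequalities over $|k|\leq l+r$. In the
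sum, each $Q_{a}$ with $|a|\leq l$ is paired with $\sum_{j}R_{j}$. Each
$Q_{a}$ with $l<|a|\leq l+2r$ is paired with a matrix of norm at most
$c':=\sum_{j}|R_{j}|$, and no other block occurs. With
$\sigma_{l}:=\sum_{|a|\leq l}\tr Q_{a}$ we get
$c\sigma_{l}\leq c'(\sigma_{l+2r}-\sigma_{l})$, that is,
$\sigma_{l}\leq\alpha\sigma_{l+2r}$ for $\alpha:=c'/(c+c')<1$. Since
$\sigma_{N}\leq(2N+1)d$, iteration gives
\begin{equation}\label{eq:small}
|Q_{b}|\leq(2N+1)\,d\,\alpha^{\lfloor(N-|b|)/(2r)\rfloor}\,,
\end{equation}
where $r$ and $\alpha$ do not depend on $N$.

{\em Step 2: the jumps of $M$ carry this smallness to every block.}
Since $0\leq\Sigma\leq2\mu I$, every vector $y$ satisfies
$|\Sigma y|^{2}\leq2\mu\,y^{*}\Sigma y\leq4\mu^{2}|y||\bQ y|$. Hence
\[
|\bQ Ty|\leq|\Sigma y|+\mu|\bQ y|\leq3\mu\,(|y||\bQ y|)^{1/2}\,.
\]
Taking $y$ with a single nonzero block gives
\begin{equation}\label{eq:spread}
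|Q_{a}\widehat M_{a-b}x|\leq3\mu\,(|x||Q_{b}x|)^{1/2}
\qquad\text{for }x\in\C^{d},\ |a|,|b|\leq N\,.
\end{equation}
Let $D_{1},\ldots,D_{\kappa}$ be the jumps of $M$, at the distinct times
$t_{1},\ldots,t_{\kappa}\in[0,2\pi)$. Integration by parts gives
$2\pi\im j\widehat M_{j}=\sum_{l}D_{l}e^{-\im jt_{l}}$ for every integer $j$.
So, for $N\geq\kappa$,
\[
\sum_{l=1}^{\kappa}e^{\im bt_{l}}\bigl(e^{-\im at_{l}}Q_{a}D_{l}\bigr)
=2\pi\im(a-b)\,Q_{a}\widehat M_{a-b}\,,\qquad b=0,\ldots,\kappa-1\,.
\]
By \eqref{eq:spread} the right side has norm at most
$6\pi\mu(N+\kappa)|Q_{b}|^{1/2}$, and by \eqref{eq:small} this tends to
zero. The Vandermonde matrix $[e^{\im bt_{l}}]$ is nonsingular and does not
depend on $N$ or $a$. Therefore $\max_{a}|Q_{a}D_{l}|\to0$ for each $l$.

{\em Step 3: contradiction.}
Consider the subspace
\[
\cN:=\{x\in\C^{d}:\ \max_{|a|\leq N}|Q_{a}x|\to0\text{ as }N\to\infty\}\,.
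\]
It is proper because $|\bQ|=1$. It is invariant under $\widehat M_{0}$, by
\eqref{eq:spread} with $b=a$. By Step~2 it contains the range of
$M(t)-\widehat M_{0}$, this matrix being a linear combination of the jumps.
Choose an eigenvector $\eta$ of $\widehat M_{0}^{*}$ in $\cN^{\perp}$. Then
$\eta^{*}M(t)=\lambda\eta^{*}$ for all $t$ and one number $\lambda$, and
$\re\lambda\geq0$ by hypothesis. It follows that
\[
\eta^{*}(\Delta+\Delta^{T})\eta=-2\re\lambda\sum_{s}|v_{s}^{T}\eta|^{2}\leq0\,,
\]
which contradicts \eqref{eq:obs}.
\end{proof}

\begin{theorem}\label{thm:periodic}
Suppose $\cL$ is not block accretive. Then for every schedule there is an
observable lossless triple for which \eqref{eq:error} has an exponentially
growing solution.
\end{theorem}

\begin{proof}
Rescaling time multiplies $A$ and $BC$ by a common positive number, which
affects neither losslessness nor observability. So let the period be
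$2\pi$. By Lemma~\ref{lem:alt}, the restriction of $\cL^{\circ}$ to some
invariant subspace of dimension $d\geq1$ is obstructed. Let the columns of
$U$ be a basis of that subspace and define $M(t)$ by $L^{\circ}(t)U=UM(t)$.
By Fact~\ref{fact:lap}, Lemma~\ref{lem:toeplitz} applies. With $Y_{a},Z_{a}$
from \eqref{eq:feed}, put
\[
W_{a}:=\Bigl(\frac{Z_{a}Y_{a}^{*}+Y_{a}Z_{a}^{*}}{2}\Bigr)^{1/2},\qquad
\Gamma_{a}:=W_{a}^{-1}Y_{a}\,,\qquad
J_{a}:=I-W_{a}^{-1}Z_{a}Y_{a}^{*}W_{a}^{-1}\,.
\]
Then $J_{a}^{*}=-J_{a}$, the matrix $\Gamma_{a}$ has full row rank by
\eqref{eq:feed}, and
\begin{equation}\label{eq:eigen}
W_{a}J_{a}+Z_{a}\Gamma_{a}^{*}=W_{a}\,.
\end{equation}
For $\varepsilon>0$ let $\Omega$ be block diagonal with blocks
$\im aI+\varepsilon J_{a}$, $|a|\leq N$, and let $\Gamma$ be the block column
with blocks $\sqrt{\varepsilon}\,\Gamma_{a}$. Our system has complex row
vectors as state, input, and output:
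\[
\dot\xi=\xi\Omega+z\Gamma^{*},\qquad y=\xi\Gamma\,.
\]
Written in real and imaginary parts it is a lossless triple. For small
$\varepsilon$ the blocks of $\Omega$ have disjoint spectra. Every left
eigenvector of $\Omega$ is then supported in one block, so it is not
annihilated by $\Gamma$. The triple is therefore observable.

Stack the differences $\xi_{i}-\xi_{p}$ as the rows of a matrix. Then $UX$
solves \eqref{eq:error} whenever $\dot X=X\Omega-M(t)X\Gamma\Gamma^{*}$. Write
the $a$th block column of $X$ as $e^{\im at}V_{a}$. The equation becomes
\[
\dot V_{a}=\varepsilon\Bigl(V_{a}J_{a}
-\sum_{|b|\leq N}e^{-\im(a-b)t}M(t)V_{b}\Gamma_{b}\Gamma_{a}^{*}\Bigr)\,.
\]
Its transition map over $[0,2\pi]$, which is also that of $X$, is
$\Psi_{\varepsilon}=I+2\pi\varepsilon\bar F+O(\varepsilon^{2})$, where
\[
(\bar FV)_{a}:=V_{a}J_{a}-\sum_{|b|\leq N}\widehat M_{a-b}V_{b}\Gamma_{b}\Gamma_{a}^{*}\,.
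\]
Since $W_{b}\Gamma_{b}=Y_{b}$, identity \eqref{eq:eigen} says that $\bar F$
has the eigenvalue $1$, with eigenvector $(W_{a})_{a}$. Apply continuity of
eigenvalues to $(\Psi_{\varepsilon}-I)/(2\pi\varepsilon)$. It shows that
$\Psi_{\varepsilon}$ has an eigenvalue $1+2\pi\varepsilon+o(\varepsilon)$,
whose modulus exceeds $1$ for small $\varepsilon$.
\end{proof}

\section{A limit on dynamic compensation}\label{sec:dynamic}

We now fix the system and choose the schedule. Since the system may contain
an arbitrary compensator, we cannot assume that it is passive, or even
stable.

Call a set $\cF$ of real or complex square matrices {\em tame} if
$\rho(e^{h_{k}F_{k}}\cdots e^{h_{1}F_{1}})\leq1$ for all $k$, all
$F_{j}\in\cF$, and all $h_{j}\geq0$. No member of a tame set has an
eigenvalue with positive real part. We enlarge tame sets in the way that
Jurdjevic and Kupka \cite{jurdjevic} enlarge families of vector fields.

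\begin{lemma}\label{lem:tame}
If $\cF$ is tame, then so is each of the following.
\begin{enumerate}
\item[(i)] The closed convex cone generated by $\cF$.
\item[(ii)] The restriction of $\cF$ to an invariant subspace.
\item[(iii)] The set $\{e^{-F_{0}t}Fe^{F_{0}t}:F\in\cF,\ t\in\R\}$, provided
that $\pm F_{0}\in\cF$.
\item[(iv)] The set $\{\Pi F\Pi:F\in\cF\}\cup\{-F_{0}\Pi\}$ acting on
$\range\Pi$, provided that $F_{0}\in\cF$ is neutrally stable and $\Pi$ is its
spectral projection for the imaginary axis.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cS$ be the closure of the set of products in the definition. It is a
semigroup, and $\rho\leq1$ on $\cS$ by continuity. By the Lie product
formula, the set of all $F$ with $e^{hF}\in\cS$ for every $h\geq0$ is a
closed convex cone. This gives (i). Statement (ii) is clear, and (iii) holds
because $e^{F_{0}t}\in\cS$ for all real $t$. For (iv), simultaneous
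Diophantine approximation gives times $t_{k}\to\infty$ with
$e^{F_{0}t_{k}}\to\Pi$. So $\cS$ contains $e^{F_{0}t}\Pi$ for all real $t$.
It then also contains $\lim_{k}(\Pi e^{hF/k}\Pi)^{k}=\Pi e^{h\Pi F\Pi}$.
\end{proof}

The next lemma shows that tameness forces the undamped part of a system
with scalar coupling to be lossless in suitable coordinates.

\begin{lemma}\label{lem:residue}
Let $(A,B,C)$ be real and minimal with $m=1$, let $A$ have a nonzero
imaginary eigenvalue, and let $\re\lambda>0$. If $\{A,\,A-\lambda BC\}$ is
tame, then $A$ is neutrally stable and $G(s):=C(sI-A)^{-1}B$ has a positive
real residue at each of its poles on the imaginary axis.
\end{lemma}

\begin{proof}
The eigenvalues $\mu$ of $A$ satisfy $\re\mu\leq0$. Write
$e^{At}=\sum_{\mu,k}t^{k}e^{\mu t}A_{\mu k}$. For $k\geq1$ the coefficient
$A_{\mu k}$ is nilpotent and commutes with $A$, so $\tr(A_{\mu k}A)=0$. By
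tameness, $\tr(e^{At}e^{(A-\lambda BC)h})$ is bounded for $t,h\geq0$. Hence
$\tr(A_{\mu k}e^{(A-\lambda BC)h})=0$ whenever $\re\mu=0$ and $k\geq1$.
Differentiating at $h=0$ gives $CA_{\mu k}B=0$. The imaginary poles of $G$
are thus simple. By minimality the imaginary eigenvalues of $A$ are simple
too, and $A$ is neutrally stable.

By Lemma~\ref{lem:tame}(iv) and (i) we may now discard the damped modes.
That is, we may assume that $A$ has $n\geq2$ distinct eigenvalues, all
imaginary, that $G(s)=\sum_{\mu}r_{\mu}/(s-\mu)$ with all $r_{\mu}\neq0$, and
that $\{A,-A,-\lambda BC\}$ is tame. In an eigenbasis of $A$, the time
average of $e^{-At}BCe^{At}$ is $\diag(r_{\mu})$. So
Lemma~\ref{lem:tame}(iii) and (i) give
\begin{equation}\label{eq:sign}
\re(\lambda r_{\mu})\geq0\qquad\text{for all }\mu\,.
\end{equation}
The number $CB=\sum_{\mu}r_{\mu}$ is real, so $CB\geq0$. If $CB$ were zero,
we would have
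$\tr(e^{At}e^{-h\lambda BC})=\tr e^{At}-h\lambda Ce^{At}B$, which is
unbounded in $h$ for some $t\geq0$. Therefore $CB>0$.

Now $-\lambda BC$ is neutrally stable, and its spectral projection for the
imaginary axis is $\Pi=I-BC/(CB)$, with range $\ker C$. Let $A_{z}$ be
$\Pi A$ acting on $\ker C$. By Lemma~\ref{lem:tame}(iv) the set
$\{A_{z},-A_{z}\}$ is tame, so all eigenvalues of $A_{z}$ are imaginary.
Cramer's rule in the decomposition $\R^{n}=\range B\oplus\ker C$ gives
\[
G(s)=CB\,\frac{\det(sI-A_{z})}{\det(sI-A)}\,.
\]
Each residue $r_{\mu}$ is thus $CB$ times a ratio of two products of $n-1$
imaginary numbers. It is real, and by \eqref{eq:sign} it is positive.
\end{proof}

\begin{lemma}\label{lem:wild}
If $\cM\subset\R^{d\times d}$ is obstructed, then
$\cF:=\{-M\otimes uu^{T}:M\in\cM,\ u\in\R^{d}\}$ is not tame.
\end{lemma}

\begin{proof}
By a change of basis for $\cM$ we may assume in \eqref{eq:obs} that
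$\Delta=I+J$ with $J^{T}=-J$. Regard $-M\otimes uu^{T}$ as the map
$W\mapsto-MWuu^{T}$ on $\R^{d\times d}$, and suppose that $\cF$ is tame.

For a rotation $O\in SO(d)$ let $\cR_{O}W:=WO$. Conjugation by $\cR_{O}$
maps $\cF$ onto itself. So any product of such maps and of exponentials of
members of $\cF$ has the form $\cR_{O}\Phi$, where $\Phi$ is a product of
exponentials alone. If $O^{k}=I$, then $(\cR_{O}\Phi)^{k}$ is a product of
exponentials alone, and so $\rho(\cR_{O}\Phi)\leq1$. Rotations of finite
order are dense in $SO(d)$, so this bound holds for every $O$. Hence $\cF$
remains tame when the map $W\mapsto-WJ$ is added to it. But the cone
generated by the enlarged set contains the map
\[
W\mapsto-\sum_{s}M_{s}Wv_{s}v_{s}^{T}-WJ\,,
\]
which sends $I$ to $\Delta-J=I$. It has the eigenvalue $1$, contrary to
Lemma~\ref{lem:tame}(i).
\end{proof}

\begin{theorem}\label{thm:dynamic}
Suppose $\cL$ is not block accretive. Let $(A,B,C)$ be any real triple with
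$m=1$ such that $A$ has eigenvectors outside $\ker C$ for the eigenvalues
$\im\omega_{1},\ldots,\im\omega_{p-1}$, where the real numbers $\omega_{a}$
are linearly independent over the rationals. Then there is a schedule,
possibly with outages, under which the outputs of \eqref{eq:array} do not
synchronize.
\end{theorem}

\begin{proof}
Suppose that the outputs synchronize under every schedule.

{\em Step 1: reduction to a minimal triple.}
Factor out the unobservable subspace. This leaves the outputs unchanged and
keeps the eigenvalues $\im\omega_{a}$. The difference $x_{i}-x_{j}$ is now
the state of an observable system whose output $y_{i}-y_{j}$ and input
$z_{i}-z_{j}$ both tend to zero, so it tends to zero as well. The
uncontrollable modes do not feel the coupling, so they must be damped.
Restricting to the controllable subspace, we may assume that the triple is
minimal, that it has the eigenvalues $\im\omega_{a}$, and that all solutions
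of \eqref{eq:error} tend to zero under every schedule.

{\em Step 2: reduction to a lossless triple.}
Let $\cF:=\{I\otimes A-L^{\circ}\otimes BC:L\in\cL\cup\{0\}\}$. Any product of
exponentials of members of $\cF$ is a limit of monodromy matrices of
schedules, as one sees by appending each graph for a vanishing time. So
$\cF$ is tame. The mean of $\cL$ is connected, and its reduced Laplacian has
an eigenvector $v$ with eigenvalue $\lambda$, $\re\lambda>0$. Using
Lemma~\ref{lem:tame}(i) and restricting to $v\otimes\C^{n}$, we see that
$\{A,\,A-\lambda BC\}$ is tame. So Lemma~\ref{lem:residue} applies.

By Lemma~\ref{lem:tame}(iv), with $F_{0}=I\otimes A$, and by (i), we may
discard the damped modes and assume that
\[
\{I\otimes A,\ -I\otimes A\}\cup\{-L^{\circ}\otimes BC:L\in\cL\}
\]
is tame. Let $\nu_{1},\ldots,\nu_{k}$ be the positive frequencies of $A$.
Since the residues are positive, the minimal triple is similar to
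\[
A=\diag\Bigl(\begin{bmatrix}0&\nu_{1}\\-\nu_{1}&0\end{bmatrix},\ldots,
\begin{bmatrix}0&\nu_{k}\\-\nu_{k}&0\end{bmatrix},\,0\Bigr),\qquad
C=B^{T}=[\beta_{1}\ \,0\ \cdots\ \beta_{k}\ \,0\ \,\beta_{0}]\,,
\]
with all $\beta_{a}>0$. The last coordinate is absent if $0$ is not an
eigenvalue.

{\em Step 3: producing all rank-one couplings.}
For $\theta\in\R^{k}$ let
\[
\phi(\theta):=[\beta_{1}\cos\theta_{1}\ \ \beta_{1}\sin\theta_{1}\ \cdots\
\beta_{k}\cos\theta_{k}\ \ \beta_{k}\sin\theta_{k}\ \ \beta_{0}]^{T},
\]
so that $e^{-At}BCe^{At}=\phi(t\nu)\phi(t\nu)^{T}$. Let $\cV\subset\R^{k}$ be
the subspace of vectors that satisfy every homogeneous integer linear
relation satisfied by $\nu$. Its dimension is that of the rational span of
the $\nu_{a}$, which is at least $p-1$. By Kronecker's approximation
theorem, every $\theta\in\cV$ is a limit of points $t\nu$ modulo
$2\pi\mathbb{Z}^{k}$. Thus, by Lemma~\ref{lem:tame}(iii) and (i), the matrices
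$-L^{\circ}\otimes\phi(\theta)\phi(\theta)^{T}$ with $L\in\cL$ and
$\theta\in\cV$ form a tame set.

Write $\phi(\pm\theta)=\phi_{c}(\theta)\pm\phi_{s}(\theta)$, where $\phi_{s}$
retains only the sine coordinates. The mean of the two matrices for
$\pm\theta$ is $-L^{\circ}\otimes(\phi_{c}\phi_{c}^{T}+\phi_{s}\phi_{s}^{T})$.
These means leave invariant the tensor product of $\R^{p-1}$ with the space
of sine coordinates, and they act there as
$-L^{\circ}\otimes\phi_{s}\phi_{s}^{T}$. In the sine coordinates,
$\phi_{s}(\delta\theta)/\delta\to(\beta_{a}\theta_{a})_{a}$ as $\delta\to0$.
By Lemma~\ref{lem:tame}(i) and (ii), the set
\[
\{-L^{\circ}\otimes uu^{T}:\ L\in\cL,\ u\in\cV'\}\,,\qquad
\cV':=\diag(\beta_{1},\ldots,\beta_{k})\,\cV\,,
\]
is therefore tame, and $\dim\cV'\geq p-1$.

By Lemma~\ref{lem:alt}, the restriction of $\cL^{\circ}$ to some invariant
subspace $\cU$, of dimension $d\leq p-1$, is obstructed. Keep only those $u$
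that lie in a $d$-dimensional subspace $\cV''$ of $\cV'$, and restrict to
$\cU\otimes\cV''$. In an orthonormal basis of $\cV''$ the resulting tame set
is the set of Lemma~\ref{lem:wild}. This is a contradiction.
\end{proof}

\section{Synchronization via output feedback}\label{sec:main}

The gain we use is the one known for fixed graphs \cite{tuna08,tuna09}.

\begin{algorithm}\label{alg:gain}
Let $A$ be neutrally stable. If $A$ is Hurwitz, set $K:=0$. Otherwise:

\smallskip\noindent
{\em Step 1:} Find a real nonsingular matrix $[U\ W]$ such that $AU=US$ and
$AW=WA_{-}$, with $S$ skew-symmetric and $A_{-}$ Hurwitz. The block $W$ may
be empty.

\smallskip\noindent
{\em Step 2:} Set $H:=CU$ and $K:=UH^{T}$.
\end{algorithm}

Our test system is the {\em oscillator bank}
\begin{equation}\label{eq:bank}
A_{0}:=\diag(\omega_{1},\ldots,\omega_{p-1})\otimes
\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad C_{0}:=[1\ \,0\ \cdots\ 1\ \,0]\,,
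\end{equation}
where $\omega_{a}$ is the square root of the $a$th prime. The bank is
neutrally stable and observable, its frequencies are linearly independent
over the rationals, and it depends on $p$ only. Both questions of
Section~\ref{sec:problem} have the same answer.

\begin{theorem}\label{thm:main}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] $\cL$ is block accretive.
\item[(b)] Every passive triple with $(C,A)$ detectable synchronizes
exponentially under every admissible signal.
\item[(c)] There is a schedule under which every observable lossless triple
synchronizes.
\item[(d)] For every detectable pair $(C,A)$ with $A$ neutrally stable, the
law $u_{i}=Kz_{i}$ of Algorithm~\ref{alg:gain} yields exponential
synchronization under every admissible signal.
\item[(e)] Some compensator \eqref{eq:comp} makes the outputs of the bank
\eqref{eq:bank} synchronize under every admissible signal.
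\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:suff} gives (a)$\Rightarrow$(b), and
Theorem~\ref{thm:periodic} gives (c)$\Rightarrow$(a). The implications
(b)$\Rightarrow$(c) and (d)$\Rightarrow$(e) are special cases.

Assume (a). Statement (d) is trivial if $A$ is Hurwitz. Otherwise write
$x_{i}=U\xi_{i}+W\eta_{i}$. The closed loop becomes
\[
\dot\xi_{i}=S\xi_{i}-H^{T}H\sum_{j=1}^{p}\ell_{ij}(t)\xi_{j}
-H^{T}CW\sum_{j=1}^{p}\ell_{ij}(t)\eta_{j}\,,\qquad
\dot\eta_{i}=A_{-}\eta_{i}\,.
\]
The triple $(S,H^{T},H)$ is lossless, and $(H,S)$ inherits detectability
from $(C,A)$. The last sum depends only on the differences of the
$\eta_{j}$. By Theorem~\ref{thm:suff}, the equations for the differences
are a cascade of two uniformly exponentially stable systems with a bounded
interconnection. This gives (d).

Finally, the bank together with any compensator is a triple with scalar
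input $z_{i}$ and scalar output $y_{i}$. An eigenvector of $A_{0}$, extended
by a zero compensator state, is an eigenvector of this triple with nonzero
output. So Theorem~\ref{thm:dynamic} gives (e)$\Rightarrow$(a).
\end{proof}

The compensator in (e) may depend on $\cL$ and need not be stable, but it
must work for all admissible signals. The theorem makes no claim about
compensators tuned to a known dwell time, or about controllers that are
nonlinear, time-varying, different from node to node, or able to exchange
their states.

\section{Link failures and receiver failures}\label{sec:graphs}

The familiar classes of networks are block accretive. A balanced Laplacian
is itself accretive. A leader with undirected followers gives two diagonal
blocks, both symmetric and positive semidefinite. The subgraphs of an
acyclic graph give triangular matrices with nonnegative diagonals. We now
determine what happens when the parts of a general directed network fail
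independently.

\begin{fact}\label{fact:trace}
If $M_{1},\ldots,M_{k}$ have rank at most one and belong to a block accretive
set, then $\tr(M_{1}M_{2}\cdots M_{k})=\tr(M_{k}\cdots M_{2}M_{1})$.
\end{fact}

\begin{proof}
The diagonal blocks have rank at most one. A nonzero matrix $bc^{T}$ is
accretive only if $c$ is a positive multiple of $b$, so these blocks are
symmetric. Compute the traces block by block and transpose.
\end{proof}

\begin{corollary}\label{cor:link}
Let $\cL$ consist of the Laplacians obtained by deleting arbitrary sets of
arcs from a connected weighted graph. The statements of
Theorem~\ref{thm:main} hold if and only if every directed cycle of the graph
consists of two nodes that hear no other node.\footnote{Connectedness
allows at most one such cycle.}
\end{corollary}

\begin{proof}
Up to a positive factor, the Laplacian of the single arc $(i,j)$ is
$e_{i}(e_{i}-e_{j})^{T}$. The trace of a product of such matrices is the
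product of the numbers $(e_{i}-e_{j})^{T}e_{i'}$ over cyclically consecutive
arcs $(i,j)$, $(i',j')$. For the arcs of a cycle of length $k\geq3$, this
trace is $(-1)^{k}$ in their natural order and $0$ in the reverse order. For
arcs $(i,j),(j,i),(i,l)$ with $l\neq j$, it is $1$ in this order and $0$ in
the reverse order. Fact~\ref{fact:trace} excludes both configurations.

Conversely, order the strong components of the graph so that all members of
$\cL$ are block triangular. A component with one node gives nonnegative
scalars. A component with two nodes gives $2\times2$ Laplacians, whose
reduced Laplacians are nonnegative scalars. Lemma~\ref{lem:alt}(iii)
completes the proof.
\end{proof}

\begin{corollary}\label{cor:receiver}
Let $L$ be a connected Laplacian, and let $\cL$ consist of all $DL$ with $D$
diagonal and with entries $0$ or $1$, so that each node hears either all of
its neighbors or none. The statements of Theorem~\ref{thm:main} hold if and
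only if there are $\pi_{i}>0$ such that $\pi_{i}\ell_{ij}=\pi_{j}\ell_{ji}$
whenever $i$ and $j$ lie in the same strong component.
\end{corollary}

\begin{proof}
Fact~\ref{fact:trace}, applied to the matrices $e_{i}e_{i}^{T}L$, shows that
the product $\ell_{i_{1}i_{2}}\ell_{i_{2}i_{3}}\cdots\ell_{i_{k}i_{1}}$ is
unchanged when the cycle is reversed. By Kolmogorov's criterion
\cite{kelly}, on a strongly connected graph this property is equivalent to
the existence of the weights $\pi_{i}$.

Conversely, let $L_{c}$, $D_{c}$, and $P_{c}$ be the diagonal blocks of $L$,
$D$, and $\diag(\pi_{i})$ for one strong component. The matrix
$Q:=P_{c}L_{c}$ is symmetric and diagonally dominant with nonnegative
diagonal, so $Q\geq0$. Moreover $QD_{c}L_{c}=L_{c}^{T}P_{c}D_{c}L_{c}\geq0$,
and every $D_{c}L_{c}$ vanishes on $\ker Q$. Now apply
Lemma~\ref{lem:alt}(i) and (iii).
\end{proof}

An undirected network thus tolerates arbitrary receiver failures, although
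these leave it unbalanced. With three or more nodes, it does not tolerate
independent failures of the two directions of its links.

For a small example take $p=3$ and the three graphs with the single arcs
$(1,3)$, $(1,2)$, and $(2,1)$, each of unit weight. Their reduced Laplacians
are
\[
M_{1}=\begin{bmatrix}1&0\\0&0\end{bmatrix},\qquad
M_{2}=\begin{bmatrix}1&-1\\0&0\end{bmatrix},\qquad
M_{3}=\begin{bmatrix}0&0\\-1&1\end{bmatrix}.
\]
The vectors $v_{1}=[1\ \,10]^{T}$, $v_{2}=[2\ \,4]^{T}$, $v_{3}=[2\ \,1]^{T}$
give $\Delta+\Delta^{T}=\diag(6,2)$ in \eqref{eq:obs}. The inequality is
strict, so it survives when a small weight is added to every possible arc
of each graph. Theorems~\ref{thm:periodic} and \ref{thm:dynamic} therefore
apply even to some sets of weighted complete graphs.

\section{Dual problem}\label{sec:dual}

In the setting of \cite{su}, whole states are compared but the input enters
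through a given matrix:
\begin{equation}\label{eq:dual}
\dot x_{i}=A^{T}x_{i}+C^{T}u_{i}\,,\qquad
z_{i}=-\sum_{j\neq i}\ell_{ij}(t)(x_{j}-x_{i})\,.
\end{equation}
Here $A$ is neutrally stable and $(A^{T},C^{T})$ is stabilizable. The same
condition decides how far static feedback extends beyond undirected graphs.

\begin{theorem}\label{thm:dual}
If $\cL$ is block accretive, then $u_{i}=K^{T}z_{i}$, with $K$ from
Algorithm~\ref{alg:gain}, synchronizes \eqref{eq:dual} exponentially under
every admissible signal. If $\cL$ is not block accretive, then for the pair
\eqref{eq:bank} no static gain synchronizes \eqref{eq:dual} under every
admissible signal.
\end{theorem}

\begin{proof}
The first claim is trivial if $A$ is Hurwitz. Otherwise put
$\xi_{i}:=U^{T}x_{i}$ and $\eta_{i}:=W^{T}x_{i}$. Then
\[
\dot\xi_{i}=S^{T}\xi_{i}+H^{T}u_{i}\,,\qquad
\dot\eta_{i}=A_{-}^{T}\eta_{i}+(CW)^{T}u_{i}\,,\qquad
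u_{i}=-H\sum_{j=1}^{p}\ell_{ij}(t)\xi_{j}\,.
\]
Theorem~\ref{thm:suff} applies to $(S^{T},H^{T},H)$, so the $\xi_{i}$
synchronize exponentially. The $\eta_{i}$ form a Hurwitz system driven by
the differences of the $\xi_{i}$, and the claim follows.

For the second claim, a static gain is a row vector $k$, and the closed loop
is the array \eqref{eq:array} for the triple $(A_{0}^{T},C_{0}^{T},k)$. If $k$
annihilates an eigenvector of $A_{0}^{T}$, then the corresponding undamped
oscillation at one node, with the other nodes at rest, is a solution that
does not synchronize. If it annihilates none, Theorem~\ref{thm:dynamic}
applies.
\end{proof}

\end{document}
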